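\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{reminder}[theorem]{Reminder}

\numberwithin{equation}{theorem}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\fg{{\mathfrak g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}

\title[Vector fields and automorphisms of $\KK^*$-surfaces]
{Vector fields and automorphisms of \\ rational projective $\KK^*$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Hausen and Hummel's description
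of the unit component of the automorphism group of a non-toric,
possibly singular, rational projective $\KK^*$-surface.
The proof computes the global vector fields by means of
the residue theorem on the projective line.
It also leads to two small corrections of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\KK$ is an algebraically closed field of characteristic zero,
and $\KK^*$-surfaces are irreducible, normal and acted on effectively.
Hausen and Hummel~\cite{HaHu} determined the unit component $\Aut(X)^0$
of the automorphism group for every non-toric rational projective
$\KK^*$-surface~$X$.
The purpose of this note is to obtain their theorem from a direct
computation of the vector fields on~$X$.

The statement needs some vocabulary.
For general $x \in X$, the limits of $t \cdot x$ for $t \to 0$ and
$t \to \infty$ lie in two components of the fixed point set,
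the \emph{source} and the \emph{sink}.
Each of them is either an \emph{elliptic fixed point},
written $x^+$ and $x^-$ respectively, or a curve, written $D^+$ and $D^-$.
Inverting the action interchanges source and sink.
The closures of the one-dimensional orbits form chains
running from the source to the sink.
Almost all chains consist of a single curve with trivial general
isotropy group. The others are the \emph{arms}
$$
\mathcal{A}_i \ = \ D_{i1} \cup \ldots \cup D_{in_i},
\qquad i = 0, \ldots, r.
$$
We write $D_i := D_{in_i}$ for the curve meeting the sink
and $l_i$ for the order of its general isotropy group.
The numbering of the arms is \emph{normalized} if
$l_0 \ge \ldots \ge l_r$, and $D_i^2 \le D_j^2$ for all $i<j$
with $l_i = l_j$ and $n_i,n_j \ge 2$.

Let $\pi \colon \tilde X \to X$ be the minimal resolution.
An elliptic fixed point is \emph{quasismooth} if it is smooth or a toric
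singularity, and \emph{simple} if its fibre under $\pi$ lies within
one arm of $\tilde X$.
To a chain of exceptional curves $E_1, \ldots, E_h$ we assign
$$
c(E_1, \ldots, E_h)
\ := \
\cfrac{1}{-E_h^2 - \cfrac{1}{-E_{h-1}^2 - \cfrac{1}{\ldots - E_1^2}}},
$$
with value zero for the empty chain.
If the source is a curve, then $c_i(D^+)$ is this number for the
chain over the point $D^+ \cap D_{i1}$, numbered such that
$E_h$ meets the proper transform of $D^+$.
If the sink is a quasismooth simple elliptic fixed point,
then $c(x^-)$ is this number for the chain over $x^-$,
numbered such that $E_h$ contains the sink of $\tilde X$.
In that case, $\lambda$ denotes the general isotropy order of~$E_h$,
and $\lambda := l_0$ if $x^-$ is smooth;
this is the number $\tilde l_{0 \tilde n_0}$ of~\cite{HaHu}.

\begin{theorem}
\label{thm:main}
Compare~\cite[Thm.~1.1]{HaHu}.
A non-toric rational projective $\KK^*$-surface $X$
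has at most one quasismooth simple elliptic fixed point,
and there are $\rho \in \ZZ_{\ge 0}$ and $\zeta \in \{0,1\}$ with
$$
\Aut(X)^0
\ \cong \
(\KK^\rho \rtimes_\varphi \KK^\zeta) \rtimes_\psi \KK^*.
$$
Both $\rho$ and $\zeta$ vanish unless, possibly after inverting the action,
one of the following cases applies.
\begin{enumerate}
\item[(i)]
The source is a curve $D^+$ with $(D^+)^2 \ge 0$.
Then $\zeta = 0$, the map $\psi(t)$ is multiplication by $t^{-1}$, and
$$
\rho \ = \ \max \Bigl( 0, \ (D^+)^2 + 1 - \sum_{i=0}^r c_i(D^+) \Bigr).
$$
\item[(ii)]
The sink is a quasismooth simple elliptic fixed point $x^-$.
Then, for a normalized numbering of the arms,
$$
\rho
\ = \
\max \Bigl( 0, \
\Bigl\lfloor
l_1^{-1} \min_{i \ne 0} \bigl( l_iD_i^2 + (l_i-l_1) D_iD_1 \bigr) - c(x^-)
\Bigr\rfloor + 1
\Bigr),
$$
and $\zeta = 1$ holds exactly when $x^-$ is smooth and
$$
l_iD_i^2 \ \ge \ (l_0-l_i) D_iD_0
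\qquad \text{for all } i \ne 1.
$$
For $\zeta = 1$, the matrix $\varphi(s)$ is upper triangular with the entry
$\binom{\nu-1}{\mu-1}s^{\nu-\mu}$ at the place $(\mu,\nu)$, where $\mu \le \nu$.
The map $\psi(t)$ acts on $\KK^\zeta$ by $t^{l_1}$ and on $\KK^\rho$ by
$$
\diag \bigl( t^{\lambda}, t^{\lambda - l_1}, \ldots, t^{\lambda - (\rho-1)l_1} \bigr).
$$
\end{enumerate}
If both cases apply, then both give $\rho = \zeta = 0$.
Thus, exactly one of them applies as soon as $\Aut(X)^0 \ne \KK^*$.
\end{theorem}

This differs in two places from the wording of the
October 2020 preprint~\cite{HaHu}.
There, (i) and~(ii) are said to exclude each other without any proviso,
and smoothness of $x^-$ is not listed in the criterion for $\zeta = 1$,
but regarded as a consequence of the inequalities.
Examples~\ref{ex:overlap} and~\ref{ex:singular} show that both
changes are necessary.

To our knowledge, the only proof so far is that of~\cite{HaHu};
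see also the thesis~\cite{Hu}.
It starts from the theorem of Arzhantsev, Hausen, Herppich and
Liendo~\cite{ArHaHeLi} that the acting torus and certain root groups,
defined via the Cox ring, generate $\Aut(X)^0$.
The root groups are then extended to an ambient toric variety,
their relations are worked out, and they are lifted to $\tilde X$ and
pushed down to a toric surface.
We need neither the generation theorem nor any of these steps.
Instead, a count of zeroes and residues on $\PP_1$ yields a basis of the
Lie algebra.
In case~(ii), this basis exhibits the unipotent part of $\Aut(X)^0$,
in suitable birational coordinates, as the group of the maps
$$
(y_0,y_1) \ \mapsto \ (y_0 + s, \ y_1 + f(y_0)),
\qquad s \in \KK^\zeta, \quad \deg f < \rho.
$$
Moreover, the case distinctions of~\cite[Sec.~8]{HaHu},
showing uniqueness of the quasismooth simple elliptic fixed point,
are replaced with one rounding inequality.

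Several of our ingredients have predecessors.
Decomposing vector fields into weight spaces goes back to
Demazure~\cite{Dem}, and Lemma~\ref{lem:regular} is a variant of the toric
criterion found in~\cite[Prop.~3.1]{KuLeLi}.
Wahl~\cite{Wa} showed that a normal graded surface singularity with a
derivation of negative weight is a cyclic quotient.
Our residue argument is an explicit form of the approach to such derivations
via the quotient curve; compare also~\cite{LiSc}.
Flenner and Zaidenberg~\cite[Thm.~3.3]{FlZa2} obtained the normal form
$y_0^k \partial/\partial y_1$ for homogeneous locally nilpotent derivations
at an elliptic fixed point.
Finally, the numbers $\xi_p$, $\eta_p$ and the conditions defining a root
in Section~\ref{sec:roots} are those found in~\cite[Sec.~9]{HaHu}.
None of these results is assumed below.

The note is organized as follows.
Section~\ref{sec:background} lists the standard facts on $\KK^*$-surfaces
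that we use.
In Section~\ref{sec:ends}, we translate the hypotheses of
Theorem~\ref{thm:main} into arithmetic.
Section~\ref{sec:fields} provides the regularity criterion for vector fields
and settles the case of a fixed point curve,
and Section~\ref{sec:roots} treats an elliptic fixed point.
In Section~\ref{sec:group}, we pass from the Lie algebra to the group.

\tableofcontents

\section{Invariant curves and toric charts}
\label{sec:background}

This section fixes notation and collects classical material,
going back to Orlik and Wagreich~\cite{OrWa}.
Detailed accounts are~\cite[Sec.~5.4]{ArDeHaLa} and~\cite{HaHaSp},
where the pairs $(l_{pj},d_{pj})$ below appear as the entries of a
defining matrix.
From now on, $X$ is a non-toric rational projective $\KK^*$-surface.

\begin{reminder}
\label{rem:curves}
A function $f \in \KK(X)$ has \emph{weight} $k$ if $f(t \cdot x) = t^kf(x)$.
The functions of weight zero form the field $\KK(\PP_1)$, and
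$\KK(X) = \KK(\PP_1)(u)$ with $u$ of weight one.
The chains of orbit closures $D_{p1}, \ldots, D_{pn_p}$, numbered from the
source to the sink, are indexed by the points $p \in \PP_1$.
Their members and, if present, $D^\pm$ are all the invariant prime divisors.
For $f \in \KK(\PP_1)$, we have
$$
\ord_{D_{pj}}(fu^k) \ = \ l_{pj} \ord_p(f) + k d_{pj},
\qquad\qquad
\ord_{D^\pm}(fu^k) \ = \ \pm k,
$$
where $l_{pj}$ is the general isotropy order of $D_{pj}$
and $d_{pj} \in \ZZ$ is coprime to $l_{pj}$.
The \emph{slopes} $m_{pj} := d_{pj}/l_{pj}$ decrease strictly in $j$
and vanish for almost all~$p$.
We write $D_p$, $l_p$, $d_p$, $m_p$ for the data with $j = n_p$ and set
$$
m^+ \ := \ \sum_{p} m_{p1},
\qquad\qquad
m^- \ := \ \sum_{p} m_p.
$$
An elliptic source requires $m^+ > 0$, an elliptic sink requires $m^- < 0$,
and all data subject to these rules occur for some rational projective
$\KK^*$-surface.

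The arms lie over the points $p_0, \ldots, p_r$ with $n_p \ge 2$ or $l_p \ge 2$,
and we shorten an index $p_i$ to~$i$.
Since $X$ is not toric, $r \ge 2$ holds.
Replacing $u$ with $fu$ adds $\ord_p(f)$ to the slopes over $p$.
Inverting the action replaces $u$ with $u^{-1}$, changes the signs of the slopes
and reverses the chains.
\end{reminder}

\begin{reminder}
\label{rem:intersect}
See~\cite[Sec.~5.4.2]{ArDeHaLa}.
If the source is a curve, then we have $(D^+)^2 = -m^+$.
If the sink is elliptic, set
$$
\eta_p \ := \ - \frac{1}{l_pm^-},
\qquad\qquad
\xi_p \ := \
\begin{cases}
\frac{1}{l_p(m_{p,n_p-1} - m_p)}, & n_p \ge 2,
\\
0, & n_p = 1.
\end{cases}
$$
For $n_p = 1$, we have $l_pD_p^2 \ge \eta_p$.
For $n_p \ge 2$, we have $l_pD_p^2 = \eta_p - \xi_p$ and
$D_pD_q = -1/(l_pl_qm^-)$ whenever $q \ne p$.
Hence, for $n_p \ge 2$ and all $q \in \PP_1$,
\begin{equation}
\label{eq:intersect}
l_pD_p^2 + (l_p - l_q) D_pD_q \ = \ \eta_q - \xi_p.
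\end{equation}
\end{reminder}

\begin{definition}
A \emph{leading pair} is a pair $(q,q')$ of distinct points of $\PP_1$
such that $l_p = 1$ for all $p \ne q,q'$.
Given a leading pair, we can choose a coordinate $z$ on $\PP_1$ with
$z(q) = \infty$ and $z(q') = 0$, and we can choose $u$ such that $m_p = 0$
for all $p \ne q,q'$. We call such $z,u$ \emph{adapted} to $(q,q')$.
\end{definition}

\begin{reminder}
\label{rem:charts}
The algebra of an invariant affine open subset of $X$ is spanned by the
functions $fu^k$ of non-negative order along all invariant curves meeting
that subset; compare~\cite{FlZa1}.
This gives the following charts, with $z,u$ as coordinates of the torus.
\begin{enumerate}
\item[(i)]
Let the source be a curve and $z$ a coordinate on $\PP_1$ vanishing at $p$.
Near $D^+ \cap D_{p1}$, the surface $X$ agrees with the affine toric surface
of the cone spanned by $(l_{p1},d_{p1})$ and $(0,1)$.
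\item[(ii)]
Let the sink be elliptic and $z,u$ adapted to a leading pair $(q,q')$.
Near~$x^-$, the surface $X$ agrees with the affine toric surface
of the cone spanned by $(-l_q,d_q)$ and $(l_{q'},d_{q'})$.
\end{enumerate}
An elliptic sink is quasismooth if and only if there is a leading pair.
Indeed, if at least three $l_p$ exceed one, then the minimal resolution of $x^-$
with simple normal crossings has a star with one branch for each of them
as its dual graph~\cite{OrWa,Pi}, whereas toric singularities yield chains.
\end{reminder}

\begin{reminder}
\label{rem:hj}
See~\cite[Sec.~2.6]{Ful}.
Consider a two-dimensional cone with primitive generators $w_0$ and $w_{h+1}$.
The exceptional curves $E_1, \ldots, E_h$ of the minimal resolution of its
toric surface correspond to successive lattice vectors $w_1, \ldots, w_h$ in
the cone.
Any two neighbours $w_k,w_{k+1}$ form a lattice basis, and
$w_{k-1} + w_{k+1} = -E_k^2 \, w_k$ with $E_k^2 \le -2$.
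The integers $N_k := |\det(w_0,w_k)|$ obey the same recursion.
With $N := N_{h+1}$ and $c := c(E_1, \ldots, E_h)$, this gives
\begin{equation}
\label{eq:hj}
w_h \ = \ \frac{1}{N} w_0 + c \, w_{h+1},
\qquad\qquad
0 \ \le \ c \ = \ \frac{N_h}{N} \ < \ 1.
\end{equation}
\end{reminder}

\section{Fixed point curves and simple elliptic fixed points}
\label{sec:ends}

Here we attach an integer to the source and another one to the sink.
Proposition~\ref{prop:b} shows that they cannot both be small,
and relates them to the two cases of Theorem~\ref{thm:main}.

\begin{definition}
We set
$$
b^+ \ := \ \sum_p \lceil m_{p1} \rceil,
\qquad\qquad
b^- \ := \ - \sum_p \lfloor m_p \rfloor.
$$
These integers do not depend on $u$, and inverting the action interchanges them.
\end{definition}

\begin{proposition}
\label{prop:b}
The numbers $b^+$ and $b^-$ have the following properties.
\begin{enumerate}
\item[(i)]
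We have $m^+ + b^- > 0$ and $b^+ + b^- \ge 3$.
\item[(ii)]
If the source is a curve, then $-b^+ = (D^+)^2 - \sum_i c_i(D^+)$.
\item[(iii)]
If the sink is a quasismooth simple elliptic fixed point, then $b^- \le 1$.
\end{enumerate}
In particular, $X$ has at most one quasismooth simple elliptic fixed point.
\end{proposition}

\begin{lemma}
\label{lem:simple}
Let the sink be elliptic and $(q,q')$ a leading pair. Set
$$
\lambda(q,q')
\ := \
\max \{ e \in \ZZ; \ e \le \eta_{q'}, \ e d_{q'} \equiv -1 \bmod l_{q'} \}.
$$
Then $\lambda(q,q') > 0$ holds if and only if all exceptional curves over $x^-$
belong to the chain of $\tilde X$ over $q$. In this case:
\begin{enumerate}
\item[(i)]
$\lambda(q,q')$ equals $\eta_{q'} - c(x^-) l_{q'}$ and is the general
isotropy order of the last curve of that chain;
\item[(ii)]
if $x^-$ is smooth, then $\lambda(q,q') = \eta_{q'} = l_q$,
and otherwise $l_q > l_{q'}$.
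\end{enumerate}
Moreover, $x^-$ is simple if and only if $\lambda(q,q') > 0$ or $\lambda(q',q) > 0$.
\end{lemma}

\begin{proof}
Take adapted $z,u$ and apply Reminder~\ref{rem:hj} to
$w_0 = (-l_q,d_q)$ and $w_{h+1} = (l_{q'},d_{q'})$.
Their determinant $-l_ql_{q'}m^-$ is positive, so it equals $N$,
and $\eta_{q'} = l_q/N$.
Write $w_h = (-e,\kappa)$.
Then $\det(w_h,w_{h+1}) = 1$ and~\eqref{eq:hj} give
$$
e d_{q'} + \kappa l_{q'} \ = \ -1,
\qquad\qquad
e \ = \ \eta_{q'} - c \, l_{q'}.
$$
Because of $0 \le c < 1$, we obtain $e = \lambda(q,q')$.

The first coordinate of $w_k$ is the order of $z$ along $E_k$.
So $E_k$ lies in the chain over $q$, is a fixed point curve,
or lies in the chain over $q'$, according as this coordinate
is negative, zero or positive.
Since $w_1, \ldots, w_h \in \cone(w_0,w_h)$,
all $E_k$ lie over~$q$ if and only if $e > 0$.
This proves the equivalence and, by symmetry in $q$ and $q'$,
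the last assertion.

Let $e > 0$. Then $w_h$ corresponds to the last curve over $q$,
so $c = c(x^-)$, and~(i) follows.
If $x^-$ is smooth, then $N = 1$ and $c = 0$.
Otherwise $N_h \ge 1$ holds, and thus $l_q = Ne + N_hl_{q'} > l_{q'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:b}]
The number $m_{p1} - \lfloor m_p \rfloor$ is positive if there is an arm over $p$
and zero otherwise.
These numbers sum to $m^+ + b^-$, and their round-ups sum to $b^+ + b^-$.
As there are at least three arms, we obtain~(i).

For~(ii), apply~\eqref{eq:hj} to $w_0 = (l_{i1},d_{i1})$ and $w_{h+1} = (0,1)$.
The lattice vector $w_h$ equals $(1, m_{i1} + c_i(D^+))$.
Hence $c_i(D^+) = \lceil m_{i1} \rceil - m_{i1}$,
and summing up gives $\sum_i c_i(D^+) = b^+ - m^+ = b^+ + (D^+)^2$.

For~(iii), Lemma~\ref{lem:simple} provides a leading pair with
$1 \le \lambda(q,q') \le \eta_{q'}$.
Thus $-m^- \le 1/l_{q'}$, and
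$$
b^-
\ = \
-m^- + (m_{q'} - \lfloor m_{q'} \rfloor) + (m_q - \lfloor m_q \rfloor)
\ < \
\frac{1}{l_{q'}} + \Bigl( 1 - \frac{1}{l_{q'}} \Bigr) + 1
\ = \ 2.
$$
Two quasismooth simple elliptic fixed points would give
$b^+ + b^- \le 2$, contradicting~(i).
\end{proof}

\section{Homogeneous vector fields}
\label{sec:fields}

We turn to the space $\fg$ of global vector fields on $X$,
that is, of derivations of~$\mathcal{O}_X$.
Lemma~\ref{lem:regular} describes it by inequalities on $\PP_1$,
and Proposition~\ref{prop:vertical} solves these in the two easy cases.

\begin{construction}
\label{constr:fields}
A derivation of $\KK(X)$ over $\KK$ has \emph{degree} $e$ if it raises weights by~$e$.
The $\KK^*$-action decomposes $\fg$ into the spaces $\fg_e$ of
vector fields of degree $e$.
We write $\fg_+$ and $\fg_-$ for the sums of the $\fg_e$ with $e > 0$
and $e < 0$, respectively.
The derivations of degree $e$ are precisely the
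$$
\delta \ = \ u^e (\vartheta + \beta \, u\partial_u),
$$
where $\beta \in \KK(\PP_1)$ and $\vartheta$ is a rational vector field on $\PP_1$,
extended by $\vartheta(u) = 0$.
When working at a point $p \in \PP_1$, we choose a coordinate $z_p$ on $\PP_1$
vanishing at~$p$ and write
$$
\vartheta \ = \ \alpha \, z_p\partial_{z_p},
\qquad\qquad
\ord_p(\vartheta) \ = \ \ord_p(\alpha) + 1.
$$
By normality, $\delta$ lies in $\fg$ if and only if it is \emph{regular along}
every prime divisor, meaning that it preserves its local ring.
The polar locus of $\delta$ is invariant, so only invariant
prime divisors need to be checked.
\end{construction}

\begin{lemma}
\label{lem:regular}
Let $\delta \ne 0$ be as in Construction~\ref{constr:fields}.
\begin{enumerate}
\item[(i)]
$\delta$ is regular along $D^\pm$ if and only if $\pm e \ge 0$,
or $\pm e = -1$ and $\vartheta = 0$.
\item[(ii)]
$\delta$ is regular along $D_{pj}$ if and only if
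\begin{equation}
\label{eq:regular}
\ord_p(\alpha) + e m_{pj} \ \ge \ -\frac{1}{l_{pj}},
\qquad
\ord_p(\beta - m_{pj}\alpha) + e m_{pj} \ \ge \ 0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The local ring of $D^+$ is $\KK(\PP_1)[u]_{(u)}$.
We have $\delta(u) = \beta u^{e+1}$ and $\delta(f) = \vartheta(f)u^e$
for $f \in \KK(\PP_1)$.
This gives~(i) for $D^+$, and $D^-$ is symmetric.

For~(ii), we drop the indices and choose $a,b \in \ZZ$ with $al + bd = 1$.
Then $f_1 := z^au^b$ has order one along $D$.
The function $f_2 := z^{-d}u^l$ has order zero and, being of non-zero weight,
is not constant on $D$.
Thus $df_1, df_2$ form a basis of the differentials at the generic point of $D$,
and $\delta$ is regular along $D$ if and only if $\delta(f_1)$ and $\delta(f_2)$ are.
We have
$$
\frac{\delta(f_2)}{f_2} \ = \ l u^e(\beta - m\alpha),
\qquad\qquad
\frac{\delta(f_1)}{f_1} \ = \ \frac{1}{l} u^e\alpha + b u^e(\beta - m\alpha).
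$$
So the conditions are $\ord_D(u^e(\beta - m\alpha)) \ge 0$ and
$\ord_D(u^e\alpha) \ge -1$. Now divide by~$l$.
\end{proof}

\begin{proposition}
\label{prop:vertical}
We have $\fg_0 = \KK \, u\partial_u$.
If the source is a curve, then
$$
\fg_-
\ = \
\{ \beta \partial_u; \ \ord_p(\beta) \ge \lceil m_{p1} \rceil \text{ for all } p \},
\qquad
\dim \fg_- \ = \ \max(0, \, 1 - b^+).
$$
\end{proposition}

\begin{proof}
Let $\delta \in \fg_0$ and suppose that $\alpha$ has a pole at $p$.
By the first inequality of~\eqref{eq:regular}, the pole is simple and $l_p = 1$.
By the second one, all $\beta - m_{pj}\alpha$ are regular at $p$,
which forces $n_p = 1$.
Hence $\vartheta$ is regular on $\PP_1$ and vanishes at $p_0,p_1,p_2$.
This implies $\vartheta = 0$. Then $\beta$ has no poles and is constant.

Let the source be a curve and $0 \ne \delta \in \fg_e$ with $e < 0$.
Regularity along $D^+$ means $e = -1$ and $\vartheta = 0$.
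The only remaining conditions are $\ord_p(\beta) \ge m_{pj}$,
and the strongest of them is that for $j = 1$.
Thus $\beta$ runs through the sections of a line bundle of degree $-b^+$ on $\PP_1$.
\end{proof}

\section{Roots at an elliptic sink}
\label{sec:roots}

In this section, the sink is an elliptic fixed point $x^-$, so that $m^- < 0$.
Proposition~\ref{prop:roots} is the heart of the proof and lists all
homogeneous vector fields of positive degree.
Proposition~\ref{prop:basis} extracts a basis of $\fg_+$.

\begin{definition}
\label{def:root}
A \emph{root} is a pair $(q,e) \in \PP_1 \times \ZZ_{>0}$ such that there is
a leading pair $(q,q')$ with
$$
e d_{q'} \equiv -1 \bmod l_{q'},
\qquad\quad
e \le \eta_{q'},
\qquad\quad
\xi_p \le e \ \text{ for all } p \ne q.
$$
The choice of $q'$ is irrelevant: if there are several, then all have $l_{q'} = 1$.
\end{definition}

\begin{proposition}
\label{prop:roots}
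Let $e > 0$. Then $\dim \fg_e \le 2$, and the lines through the origin of $\fg_e$
are in bijection with the roots $(q,e)$.
For $z,u$ adapted to a leading pair $(q,q')$, the line of the root $(q,e)$
is spanned by
$$
\delta(q,e) \ := \ z^au^e (l_{q'} \, z\partial_z + d_{q'} \, u\partial_u),
\qquad \text{where } a l_{q'} + e d_{q'} = -1.
$$
\end{proposition}

\begin{proof}
Let $V \supseteq \fg_e$ be the space of derivations of degree $e$ that are
regular along all the curves $D_p$, and let $0 \ne \delta \in V$.
Then $\vartheta \ne 0$, since otherwise summing the inequalities
$\ord_p(\beta) + em_p \ge 0$ would give $em^- \ge 0$.
So $\delta \mapsto \vartheta$ is injective on~$V$.
Let $\omega$ be the rational one-form on $\PP_1$ with $\omega(\vartheta) = \beta$,
that is, $\omega = (\beta/\alpha) \, dz_p/z_p$, and set
$$
\varepsilon_p \ := \ \ord_p(\vartheta) + em_p \ \in \ l_p^{-1}\ZZ.
$$
The $\varepsilon_p$ do not depend on the choice of $u$.
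As the divisor of $\vartheta$ has degree two,
\begin{equation}
\label{eq:sum}
\sum_p \varepsilon_p \ = \ 2 + em^- \ < \ 2.
\end{equation}
The conditions~\eqref{eq:regular} for regularity along $D_p$ now read
\begin{equation}
\label{eq:eps}
\varepsilon_p \ \ge \ 1 - \frac{1}{l_p},
\qquad\qquad
\ord_p \Bigl( \omega - m_p \frac{dz_p}{z_p} \Bigr) \ \ge \ - \varepsilon_p.
\end{equation}
In particular, all $\varepsilon_p$ are non-negative.
So $\vartheta$ is a section of the tangent bundle of $\PP_1$ twisted by
$\sum \lfloor em_p \rfloor \, p$.
This bundle has degree at most one, whence $\dim V \le 2$.

\smallskip
\noindent
\emph{Step 1: residues.}
If $\varepsilon_p < 1$, then~\eqref{eq:eps} shows that
$\varepsilon_p = 1 - 1/l_p$ and that $\omega$ has at most a simple pole at $p$,
with residue $m_p$.
The residues of $\omega$ sum to zero, while the $m_p$ do not.
Hence there is a point $q$ with $\varepsilon_q \ge 1$.
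By~\eqref{eq:sum}, the other $\varepsilon_p$ sum to less than one.
Thus $q$ is unique, and
\begin{equation}
\label{eq:rigid}
\varepsilon_p \ = \ 1 - \frac{1}{l_p}
\qquad \text{for all } p \ne q.
\end{equation}
The non-zero ones among these numbers are at least $1/2$,
so there is at most one of them.
This gives a leading pair $(q,q')$.
Multiplying~\eqref{eq:rigid} for $p = q'$ by $l_{q'}$, we see
$ed_{q'} \equiv -1 \bmod l_{q'}$.
Moreover, $\varepsilon_q = 1 + 1/l_{q'} + em^-$,
so that $\varepsilon_q \ge 1$ is equivalent to $e \le \eta_{q'}$.
By~\eqref{eq:sum} and~\eqref{eq:rigid}, the point $q$ determines the divisor
of~$\vartheta$ and hence the line $\KK\delta$.

\smallskip
\noindent
\emph{Step 2: the remaining curves.}
We claim that $\delta \in \fg_e$ if and only if $\xi_p \le e$ for all $p \ne q$.
Because of $e > 0$, a curve $D^+$ imposes no condition.
Consider $D_{pj}$ with $j < n_p$, so that $m_{pj} > m_p$.

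Let $p = q$. Then $\varepsilon_q \ge 1$ means $\ord_q(\alpha) + em_q \ge 0$,
and regularity along $D_q$ gives $\ord_q(\beta) + em_q \ge 0$ as well.
Both inequalities persist for the larger slope~$m_{qj}$,
and so~\eqref{eq:regular} holds.

Let $p \ne q$. By Step~1, the function $\beta/\alpha$ takes the value
$m_p \ne m_{pj}$ at $p$. Therefore
$$
\ord_p(\beta - m_{pj}\alpha) \ = \ \ord_p(\alpha) \ = \ - \frac{1}{l_p} - em_p,
$$
and~\eqref{eq:regular} amounts to $e(m_{pj} - m_p) \ge 1/l_p$.
The strongest of these conditions is that for $j = n_p-1$, which is $\xi_p \le e$.
This proves the claim. So far, we have an injection from lines to roots.

\smallskip
\noindent
\emph{Step 3: existence.}
Let $(q,e)$ be a root. For $\delta(q,e)$, we have
$\vartheta = l_{q'}z^{a+1}\partial_z$ and $\omega = m_{q'} \, dz/z$.
Thus~\eqref{eq:rigid} holds, and $e \le \eta_{q'}$ gives $\varepsilon_q \ge 1$.
The form $\omega - m_p \, dz_p/z_p$ is regular at $p$ for $p \ne q$
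and has at most a simple pole for $p = q$.
So~\eqref{eq:eps} holds everywhere, and Step~2 shows $\delta(q,e) \in \fg_e$.
\end{proof}

\begin{proposition}
\label{prop:necessary}
If $\fg_+ \ne 0$, then $x^-$ is quasismooth and simple, and $m^+ > 0$.
\end{proposition}

\begin{proof}
Take a root $(q,e)$ with leading pair $(q,q')$.
Then $x^-$ is quasismooth, and it is simple by Lemma~\ref{lem:simple},
because $0 < e \le \lambda(q,q')$.
Every arm over a point $p \ne q$ with $l_p = 1$ has $n_p \ge 2$
and contributes $m_{p1} - m_p \ge 1/\xi_p \ge 1/e$ to $m^+ - m^-$.
There is at least one such arm, and there are at least two if $l_{q'} = 1$.
Since $e \le \eta_{q'}$ means $m^- \ge -1/(el_{q'})$, we obtain $m^+ > 0$.
\end{proof}

\begin{proposition}
\label{prop:basis}
Let $x^-$ be quasismooth and simple and the numbering of the arms normalized.
Define $\rho$ and $\zeta$ by the rules of Theorem~\ref{thm:main}~(ii).
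Then $\KK(X) = \KK(y_0,y_1)$ with functions $y_0$, $y_1$ of weights
$-l_1$, $-\lambda$ such that a basis of $\fg_+$ is given by
$$
\partial_{y_1}, \ y_0 \partial_{y_1}, \ \ldots, \ y_0^{\rho-1}\partial_{y_1}
\qquad \text{and, if } \zeta = 1, \qquad
\partial_{y_0}.
$$
\end{proposition}

\begin{proof}
Both $(p_0,p_1)$ and $(p_1,p_0)$ are leading pairs.
For $i \ge 2$, we have $l_i = 1$, hence $n_i \ge 2$ and $\xi_i > 0$.
Since $l_1 \le l_0$, Lemma~\ref{lem:simple} allows $\lambda(p_1,p_0) > 0$
only for smooth $x^-$.
As $x^-$ is simple, the same lemma gives in any case
$$
\lambda(p_0,p_1) \ = \ \lambda \ = \ \eta_1 - c(x^-) l_1 \ > \ 0.
$$

We determine the roots $(p_0,e)$.
They are given by $e = \lambda - kl_1$, where $k \in \ZZ_{\ge 0}$ and
$e \ge \xi_i$ for all $i \ne 0$; positivity of $e$ follows from $\xi_2 > 0$.
This means
$$
0 \ \le \ k \ \le \ l_1^{-1} \min_{i \ne 0} (\eta_1 - \xi_i) - c(x^-).
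$$
By~\eqref{eq:intersect}, the minimum equals the one in the definition of $\rho$.
Indeed, the only term not covered by~\eqref{eq:intersect} is that for $i = 1$
if $n_1 = 1$. In both minima, it is then at least $\eta_1$
and so exceeds the term for $i = 2$.
Thus $k$ runs through $0, \ldots, \rho-1$.

We determine the roots $(p_1,e)$.
If there is one, then $\lambda(p_1,p_0) > 0$, and $x^-$ is smooth.
For smooth $x^-$, we have $\lambda(p_1,p_0) = \eta_0 = l_1 \le l_0$.
So $e = l_1$ is the only candidate, and it gives a root if and only if
$\xi_i \le \eta_0$ for all $i \ne 1$.
By~\eqref{eq:intersect}, these are the inequalities in the definition of $\zeta$;
for $i = 0$ and $n_0 = 1$, both versions hold automatically.
Thus there are exactly $\zeta$ roots $(p_1,e)$.

Now let $(q,e)$ be a root with $q \ne p_0,p_1$.
At most one of $l_0,l_1$ exceeds one, so $l_p = 1$ for all $p \ne p_0$,
and we may take $q' = p_0$.
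We have $\xi_q \le \xi_1$: either $\xi_q = 0$, or there is an arm over $q$
and the normalization gives $D_1^2 \le D_q^2$.
Hence $\xi_p \le e$ holds for all $p \in \PP_1$.
It follows that $(p_1,e)$ is a root.
So is $(p_0,e)$, because $l_1 = 1$ and $e \le \eta_0 \le \eta_1$.
As $\dim \fg_e \le 2$, the lines of these two roots span~$\fg_e$.
Consequently, the roots at $p_0$ and $p_1$ provide a basis of $\fg_+$.

Finally, take $z,u$ adapted to $(p_0,p_1)$ and $\kappa \in \ZZ$ with
$\lambda d_1 + \kappa l_1 = -1$.
The monomials $y_0 := z^{d_1}u^{-l_1}$ and $y_1 := z^{-\kappa}u^{-\lambda}$
are dual to the lattice basis $(-\lambda,\kappa)$, $(l_1,d_1)$.
So they generate $\KK(X)$, and
$$
y_0\partial_{y_0} \ = \ -\lambda \, z\partial_z + \kappa \, u\partial_u,
\qquad\qquad
y_1\partial_{y_1} \ = \ l_1 \, z\partial_z + d_1 \, u\partial_u.
$$
This shows $y_0^k\partial_{y_1} = \delta(p_0,\lambda - kl_1)$.
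If $\zeta = 1$, then $x^-$ is smooth and $(\lambda,\kappa) = (l_0,d_0)$.
As $z^{-1},u$ are adapted to $(p_1,p_0)$, we obtain $\partial_{y_0} = \delta(p_1,l_1)$.
\end{proof}

\section{Structure of the unit component}
\label{sec:group}

We assemble the proof of Theorem~\ref{thm:main} and then give the two
examples announced in the introduction.

\begin{reminder}
\label{rem:lie}
The group $G := \Aut(X)^0$ is algebraic with Lie algebra $\fg$; see~\cite{MaOo}.
It is linear, because $X$ has discrete Picard group and so $G$ fixes
a very ample class.
In a faithful representation of $G$, the elements of $\fg_+$ shift all
$\KK^*$-weights in the same direction and thus are nilpotent.
The same holds for~$\fg_-$.
Hence, on any abelian subalgebra of $\fg_+$ or $\fg_-$,
the exponential map is a homomorphism of algebraic groups to $G$.
By Taylor's formula, $\exp(\delta)^*f = \sum_k \delta^k(f)/k!$
for every $f \in \KK(X)$ for which the sum is finite.
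\end{reminder}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is part of Proposition~\ref{prop:b}.
Proposition~\ref{prop:necessary} and Proposition~\ref{prop:vertical},
the latter applied to the inverted action, show:
\begin{quote}
If $\fg_+ \ne 0$, then either the sink is a curve and $b^- \le 0$,
or it is a quasismooth simple elliptic fixed point and $m^+ > 0$.
\end{quote}
Using Proposition~\ref{prop:b}~(i) and~(iii), we see that
$\fg_+ \ne 0$ always implies $b^- \le 1$ and $m^+ > 0$.
By symmetry, $\fg_- \ne 0$ implies $b^+ \le 1$.
Moreover, by Proposition~\ref{prop:b}~(ii), a fixed point curve $D^\pm$ with
$b^\pm \le 0$ has non-negative self intersection.
So, if neither~(i) nor~(ii) applies to the action or its inverse,
then $\fg = \fg_0$ and $G = \KK^*$.

Assume that~(i) applies.
Then $m^+ = -(D^+)^2 \le 0$, and thus $\fg_+ = 0$.
By Propositions~\ref{prop:vertical} and~\ref{prop:b}~(ii),
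the dimension of $\fg_-$ is the number $\rho$ given in~(i).
For $\beta\partial_u \in \fg_-$, the automorphism
$\sigma_\beta := \exp(\beta\partial_u)$ fixes $\KK(\PP_1)$ and pulls
$u$ back to $u + \beta$.
Hence $t^{-1} \sigma_\beta \, t = \sigma_{t^{-1}\beta}$, and we obtain
an injective homomorphism
$$
\KK^\rho \rtimes_\psi \KK^* \ \to \ G,
\qquad
(\beta,t) \ \mapsto \ \sigma_\beta \, t^{-1}.
$$
It is an isomorphism, because $G$ is connected of dimension $\rho + 1$.

Assume that~(ii) applies.
Then $b^- \le 1$, hence $b^+ \ge 2$, and thus $\fg_- = 0$.
Take $\rho$, $\zeta$, $y_0$, $y_1$ as in Proposition~\ref{prop:basis}, and
identify $\KK^\rho$ with the polynomials $f(y_0)$ of degree less than $\rho$
via the basis $1, y_0, \ldots, y_0^{\rho-1}$.
Set $\sigma_f := \exp(f \partial_{y_1})$ and $\tau_s := \exp(-s\partial_{y_0})$,
where $s \in \KK^\zeta$.
In the coordinates $(y_0,y_1)$, the automorphisms $\sigma_f$, $\tau_s$ and
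$t \in \KK^*$ send a general point to
$$
(y_0, \ y_1 + f(y_0)),
\qquad
(y_0 - s, \ y_1),
\qquad
(t^{-l_1}y_0, \ t^{-\lambda}y_1),
$$
respectively. We read off
$$
\tau_s \, \sigma_f \, \tau_s^{-1} = \sigma_{f(y_0+s)},
\qquad
t^{-1} \sigma_f \, t = \sigma_{t^\lambda f(t^{-l_1}y_0)},
\qquad
t^{-1} \tau_s \, t = \tau_{t^{l_1}s}.
$$
These are the maps $\varphi(s)$ and $\psi(t)$ of the theorem.
So we have an injective homomorphism
$$
(\KK^\rho \rtimes_\varphi \KK^\zeta) \rtimes_\psi \KK^* \ \to \ G,
\qquad
(f,s,t) \ \mapsto \ \sigma_f \, \tau_s \, t^{-1},
$$
which is an isomorphism because $\dim G = \rho + \zeta + 1$.

If both cases apply, then we have just seen $\fg_+ = 0$ and $\fg_- = 0$.
Hence both give $\rho = \zeta = 0$.
\end{proof}

\begin{example}
\label{ex:overlap}
The two cases of Theorem~\ref{thm:main} can occur together.
The following surface is taken from the end of~\cite[Sec.~8]{HaHu}.
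Its source is a curve, its sink is elliptic, and the pairs $(l_{ij},d_{ij})$
of its arms are
$$
\mathcal{A}_0 \colon (3,1),
\qquad
\mathcal{A}_1 \colon (2,-1),
\qquad
\mathcal{A}_2 \colon (7,1), \, (1,0).
$$
Here $m^- = -1/6$, so $x^-$ is smooth, and $(D^+)^2 = -m^+ = 1/42$ is positive.
\end{example}

\begin{example}
\label{ex:singular}
The inequalities of Theorem~\ref{thm:main}~(ii) alone do not imply $\zeta = 1$.
Let source and sink be elliptic, with the arms
$$
\mathcal{A}_0 \colon (3,-2),
\qquad
\mathcal{A}_1 \colon (1,2), \, (1,0),
\qquad
\mathcal{A}_2 \colon (1,2), \, (1,0).
$$
Then $m^+ = 10/3$ and $m^- = -2/3$.
The cone of $x^-$ is spanned by $(-3,-2)$ and $(1,0)$ and is resolved by
inserting $(-1,-1)$.
So $x^-$ is a quasismooth simple singularity with $c(x^-) = 1/2$.
We have $D_0^2 > 0$, $D_1^2 = D_2^2 = 1$ and $D_2D_0 = 1/2$.
Hence the numbering is normalized, $\rho = 1$, and the inequalities
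hold for $i = 0,2$.
Without the smoothness condition, we would arrive at $\dim \fg_+ = 2$.

However, the chart at $x^-$ is $\KK^2/\{\pm 1\}$, where the coordinates
$T_0$, $T_1$ of $\KK^2$ have the weights $-1/2$, $-3/2$.
Up to scalars, $T_0\partial_{T_1}$ is the only invariant vector field
of positive degree on $\KK^2$.
This confirms $\Aut(X)^0 \cong \KK \rtimes \KK^*$.
\end{example}

\end{document}
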